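# Ground states at and beyond the Adams ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $(-\Delta)^{n/2}u+\gamma u=f(u)$ in $\mathbb R^n$, where $f$ has critical exponential growth. For $n=4$, Chen, Lu and Zhu found ground states for $\gamma$ below the Adams ratio $\gamma^*$. We prove this in every dimension, without sign, monotonicity or Ambrosetti–Rabinowitz conditions. We then compute the concentration level $\gamma_\infty\le\gamma^*$ and the sharp second-order coefficient that governs the endpoint $\gamma=\gamma^*$. If $\gamma_\infty<\gamma^*$, $n\ge2$ and $f$ is regular at infinity, ground states exist on a strictly larger interval $(0,\gamma^*+\delta)$.

## 1. Introduction

Let $n\ge1$, $L=(-\Delta)^{n/2}$, $H=H^{n/2}(\mathbb R^n;\mathbb R)$, and
$$E(u)=\|(-\Delta)^{n/4}u\|_2^2,\qquad \beta=\frac{n(2\pi)^n}{|S^{n-1}|}.$$
Thus $\beta=32\pi^2$ when $n=4$. We consider weak solutions $u\in H$ of
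$$Lu+\gamma u=f(u),\qquad\gamma>0,\tag{1}$$
under the hypothesis

**(H)** $f$ is continuous, $f(t)=o(t)$ as $t\to0$, and $|f(t)|\le C_\alpha e^{\alpha t^2}$ for every $\alpha>1$.

A general critical exponent $\alpha_0$ is reduced to $1$ by the substitution $u\mapsto\sqrt{\alpha_0}\,u$. Put $F(t)=\int_0^tf$. As in [CLZ2], a *ground state* is a nontrivial solution whose action $\frac12E(u)+\frac\gamma2\|u\|_2^2-\int F(u)$ is least among all nontrivial solutions. The *Adams ratio* is
$$\gamma^*=\sup\Big\{\frac{2\int F(u)}{\|u\|_2^2}:\ 0\ne u\in H,\ E(u)\le\beta\Big\}\in[0,\infty].\tag{2}$$

### Known results

For $n=4$, Chen, Lu and Zhu [CLZ2, Theorem 2.2], improving [CLZ1], proved that ground states exist for $0<\gamma<\gamma^*$. Their proof uses the Ambrosetti–Rabinowitz condition, the bound $F\le C|f|$ at infinity, and monotonicity of $f(t)/t$. They leave $\gamma=\gamma^*$ open. They also state that no ground state exists for $\gamma>\gamma^*$; what their argument shows is that the infimum on the Nehari manifold is not attained. Sufficient conditions for existence in polyharmonic equations are given in [ZLC].

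The underlying inequality with exact growth $e^{u^2}/u^2$ is due to Ibrahim, Masmoudi and Nakanishi [IMN] for $n=2$ and to Masmoudi and Sani [MS] for $n=4$. For general orders see [Q] and [CLYZ].

For $n=2$, existence below $\gamma^*$ is in [IMN]. Ibrahim, Masmoudi, Nakanishi and Sani [IMNS] computed the planar concentration level and found the threshold for attainment of (2) to third order. Their method uses Schwarz symmetrization and radial ODE analysis. I know of no such result for $n\ne2$.

### New results

**Theorem 1.** Let $n\ge1$ and assume (H). Every solution of (1) has action $E(u)/2$, and:

(a) If $0<\gamma<\gamma^*$, there is a ground state, and it has $E<\beta$.

(b) If $\gamma>\gamma^*$, every nontrivial solution has $E>\beta$.

(c) If $\gamma=\gamma^*\in(0,\infty)$, every nontrivial solution has $E\ge\beta$. A solution with $E=\beta$, necessarily a ground state, exists if and only if (2) is attained.

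The main theorem concerns the regime in which $\gamma^*$ is finite. Put $q(t)=t^2e^{-t^2}F(t)$ and consider the following conditions.

**(L)** $q(t)\to\ell\in[0,\infty)$ as $|t|\to\infty$.

**(R)** $F(t)>0$ for large $|t|$, the number $d=\limsup_{|t|\to\infty}|tq'(t)/q(t)|$ is finite, and $d=0$ if $\ell>0$.

With $\psi=\Gamma'/\Gamma$, define
$$S_n=\frac2{n!}\exp\Big(1+\frac n2\big(\psi(n)+\psi(1)\big)\Big),\qquad b_n=\frac{n^2}4\big(\psi'(n/2)-\psi'(n)\big)-1,\qquad \gamma_\infty=2\ell S_n .$$
Writing $\gamma_E$ for Euler's constant, we have
$$S_2=e^{2-2\gamma_E},\quad b_2=0,\qquad S_4=\tfrac1{12}e^{14/3-4\gamma_E},\quad b_4=\tfrac49 .$$

**Theorem 2.** Assume (H) and (L) in (a)–(c).

(a) We have $\gamma_\infty\le\gamma^*<\infty$. Suppose that $0\le F\not\equiv0$ and that, for some $b<b_n$, $q(t)\ge\ell(1-b/t^2)$ for all large $t$. Then $\gamma^*>\gamma_\infty$.

(b) If $\gamma^*>\gamma_\infty$, then (2) is attained. Hence there is a ground state at $\gamma=\gamma^*$.

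(c) If $\gamma^*>\gamma_\infty$, $n\ge2$ and (R) holds, then there is $\delta>0$ such that **(1) has a ground state for every $\gamma\in(0,\gamma^*+\delta)$.**

(d) The constants $S_n$ and $b_n$ are optimal. For every $b>b_n$ there is an odd $f\in C^1$ satisfying (H), with $q(t)=1-b/t^2+O(t^6e^{-t^2})$, for which $\gamma^*=2S_n$ and (2) is not attained. It can be chosen with $f(t)/t$ increasing in $|t|$ and $tf(t)\ge4F(t)>0$ for $t\neq0$.

**Corollary 3.** Let $n=4$ and $F(t)=t^{-2}(e^{t^2}-1-t^2-t^4/2)$. Then $\frac16e^{14/3-4\gamma_E}<\gamma^*<\infty$, and for some $\delta>0$ the equation $\Delta^2u+\gamma u=f(u)$ has a ground state for every $\gamma\in(0,\gamma^*+\delta)$.

Indeed, (H), (L) and (R) hold with $\ell=1$, and Theorem 2(a) applies with $b=1/4$. This $F=\sum_{k\ge2}t^{2k}/(k+1)!$ satisfies the hypotheses of [CLZ2, Theorem 2.2]. So the nonexistence assertion there must be read as nonattainment of the Nehari infimum: it fails for least-action solutions.

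Theorem 2 rests on a sharp inequality. Let $g(t)=e^{t^2}/t^2$, and for $T^2>|b|$ put
$$\mathcal J_{T,b}(u)=\int_{\{|u|>T\}}g(u)\Big(1-\frac b{u^2}\Big)dx .$$

**Theorem 4.** Let $n\ge1$.

(a) If $b>b_n$, there are $T$ and $\varepsilon>0$ such that
$$\mathcal J_{T,b}(u)+\varepsilon\|u\|_4^4<S_n\|u\|_2^2\qquad\text{whenever }0<E(u)\le\beta .$$

(b) If $b<b_n$, then for every $T>\sqrt{|b|}$ there is $u$ with $E(u)=\beta$ and $\mathcal J_{T,b}(u)>S_n\|u\|_2^2$.

For $n=2$ these constants agree with [IMNS], which goes one order further. The vanishing of the second-order term found there is special to the plane: $b_1=\pi^2/12-1<0$, while $-\psi''(x)\ge x^{-2}+x^{-3}$ gives $b_n\ge n/4-5/8>0$ for $n\ge3$.

We do not decide the borderline case $b=b_n$, Theorem 2(c) for $n=1$, or solvability for large $\gamma$.

**Sources of ideas.** The comparison with a concentration level follows Carleson and Chang [CC]. Lemma 7 is modelled on the level-set lemma in [A]. We use the duality between exponential integrals and the logarithmic Hardy–Littlewood–Sobolev inequality [B, CL]; Li and Sun [LS] recently used a different entropy duality for first-order Moser–Trudinger problems. The minimization in Section 4 goes back to [BGK, BL]. The idea that compactness of maximizers yields critical points just above the critical energy is Struwe's [S].

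## 2. A two-scale inequality

The energy $E$ and the quotient in (2) are invariant under dilations. We use the embeddings $H\subset L^p$ for $2\le p<\infty$ and $H^n\subset C_0$, and the inequality
$$\|u\|_4^4\le CE(u)\|u\|_2^2.\tag{3}$$
We also use Lions' lemma: a bounded sequence in $H$ that does not tend to $0$ in $L^4$ has, after translations, a subsequence with a nonzero weak limit.

Let $K$ be $\beta$ times the Green function of $L+1$, and put $A_n=n\log2+\frac n2(\psi(1)+\psi(n/2))$.

**Lemma 5.** The kernel $K$ is radial, lies in $L^p$ for $2\le p<\infty$, and $\|K\|_2^2=\beta$. For $x\ne0$,
$$\Big|K(x)-n\log\tfrac1{|x|}-A_n\Big|\le C|x|^{1/2},\qquad \Big|K(x)-n\log^+\tfrac1{|x|}\Big|\le C,\tag{4}$$
$$|x||\nabla K(x)|\le n,\qquad |x\cdot\nabla K(x)+n|\le C|x|^{1/2}.\tag{5}$$

*Proof.* The first assertions follow from $\hat K=\beta/(1+|\xi|^n)$.

Let $j(s)$ be the mean of $e^{is\omega_1}$ over $S^{n-1}$, and let $J(a)=\int_a^\infty j(s)\,ds/s$. Let $\nu$ be the probability measure $d\big(s^n/(1+s^n)\big)$ on $(0,\infty)$. Polar coordinates and an integration by parts give
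$$K(x)=n\int J(s|x|)\,d\nu(s),\qquad x\cdot\nabla K(x)=-n\int j(s|x|)\,d\nu(s).$$
The classical Mellin transform of the Bessel function gives, as $z\downarrow0$,
$$\int_0^\infty j(s)s^{z-1}ds=\frac{2^{z-1}\Gamma(n/2)\Gamma(z/2)}{\Gamma((n-z)/2)}=\frac1z+\frac{A_n}n+O(z).$$
Hence $J(a)=\log(1/a)+A_n/n+O(a^{1/2})$ on $(0,\infty)$. Also $|J(a)|\le\log^+(1/a)+C$, $|j|\le1$ and $|1-j(a)|\le Ca^{1/2}$. Since $\int\log s\,d\nu=0$ and $\int s^{1/2}d\nu<\infty$, the estimates follow. ∎

For $0<\tau\le1$ define the Hilbert norm $[u]_\tau^2=\beta^{-1}(E(u)+\tau\|u\|_2^2)$, and let $K_\tau(x)=K(\tau^{1/n}x)$. For $h\in L^1\cap L^2$,
$$[u,K_\tau*h]_\tau=\int uh,\qquad [K_\tau*h]_\tau^2=\iint K_\tau(x-y)h(x)h(y).\tag{6}$$
Let $u^*$ be the decreasing rearrangement of $|u|$ on $(0,\infty)$. Put
$$\varphi(t)=u^*(e^{-t}),\qquad \bar\varphi(t)=e^t\int_0^{e^{-t}}u^*\ \ge\ \varphi(t).$$

**Lemma 6.** There is $C_0=C_0(n)>0$ such that, with $\hat t=t+\log(1/\tau)+C_0$,
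$$\frac{\bar\varphi(s)}{\sqrt{\hat s}}+\frac{\bar\varphi(t)}{\sqrt{\hat t}}\le[u]_\tau\Big(2-\frac{t-s}{4\hat t}\Big)\qquad(0\le s\le t).$$

*Proof.* Choose a set $G_t$ of measure $e^{-t}$ on which $|u|$ has mean $\bar\varphi(t)$. Put
$$h_t=e^t\operatorname{sgn}(u)1_{G_t},\qquad U_t=\hat t^{-1/2}K_\tau*h_t .$$
By (4), $\|K_\tau*h_t\|_\infty\le\hat t$ for a suitable $C_0$. By (6), $[U_t]_\tau\le1$ and $[U_s,U_t]_\tau\le r:=\sqrt{\hat s/\hat t}$. The left side of the claimed inequality equals $[u,U_s+U_t]_\tau$, so it is at most $[u]_\tau\sqrt{2+2r}$. Finally,
$$\sqrt{2+2r}\le2-\tfrac12(1-r)\le2-\tfrac14(1-r^2).\qquad∎$$

Now normalize $E(u)\le\beta$ and $\|u\|_2^2=\beta$, so that $[u]_\tau^2\le1+\tau$. For $T\ge\sqrt{e\beta}$ put
$$I=\{t:\varphi(t)>T\},\qquad t_T=\inf I,\qquad \Phi(t)=\varphi(t)^2-\log\varphi(t)^2-t .$$
Then $t_T=-\log|\{|u|>T\}|\ge\log(T^2/\beta)\ge1$, and $\int_{\{|u|>T\}}g(u)=\int_Ie^\Phi dt$.

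**Lemma 7.** There are $C$ and $\kappa\in(0,\frac12]$, depending only on $n$, such that for $s,t\in I$,
$$\varphi(t)^2\le t+\log t+C,\qquad \Phi(t)\le C,\tag{7}$$
$$\min\{\Phi(s),\Phi(t)\}\le C-\kappa\min\{s,t,|t-s|\},\tag{8}$$
$$\int_Ie^{\Phi/2}dt\le C.\tag{9}$$

*Proof.* Lemma 6 with $s=t$ and $\tau=1/t$ gives (7).

Let $s\le t$ and $\Phi(s),\Phi(t)\ge-a$, with $a\ge0$. For (8) we must show that $\min\{s,t-s\}\le C(1+a)$, so we may assume $s\ge2a$. For $r\in\{s,t\}$ we have $\varphi(r)^2\ge r-a\ge r/2$, and therefore $\varphi(r)^2\ge r+\log r-a-1$. With $\tau=1/s$ this gives
$$\varphi(r)/\sqrt{\hat r}\ge1-(a+1+C_0)/s.\tag{10}$$
Lemma 6 and $\hat t\le Ct$ now give $s(t-s)/t\le C(1+a)$. The left side is at least $\frac12\min\{s,t-s\}$, which proves (8).

By (8), $|\{\Phi\ge-a\}|\le C(1+a)$. Together with $\Phi\le C$, this gives (9). ∎

In particular, we recover the known exact-growth inequality. It implies
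$$\int(e^{\alpha u^2}-1)\le C_{\alpha,\theta}\|u\|_2^2\qquad\text{if }\alpha E(u)\le\theta\beta,\ \theta<1.\tag{11}$$
Write a function as a $C_c^\infty$ function plus a small one. Then (11) shows that, for every $\alpha$, $e^{\alpha u_k^2}-1$ is bounded in $L^1$ along any convergent sequence in $H$. Under (H), the map $u\mapsto f(u)$ is therefore continuous from $H$ to $L^2$. So $\int F(u)$ is $C^1$ on $H$, and solutions of (1) lie in $H^n$.

## 3. Proof of Theorem 4

Put $Y(x)=\log(1+|x|^2)$, $Z_n=\int e^{-nY}$ and $\rho_*=e^{-nY}/Z_n$. Let $\mathbb E$ denote the mean with respect to $\rho_*$. Differentiating $\int e^{-pY}=\pi^{n/2}\Gamma(p-n/2)/\Gamma(p)$ at $p=n$ gives
$$\mathbb EY=\psi(n)-\psi(n/2),\qquad \tfrac{n^2}4\operatorname{Var}Y=b_n+1 .$$
Set $B_n=\log Z_n+\frac n2\mathbb EY$. Since $\beta=n2^{n-1}\pi^{n/2}\Gamma(n/2)$,
$$\beta S_n=e^{1+A_n+B_n}.\tag{12}$$

We use the **sharp logarithmic Hardy–Littlewood–Sobolev inequality** [B, CL]. Let $\rho$ be a probability density on $\mathbb R^n$ with $\rho\log\rho$ and $\rho Y$ integrable. Then
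$$\mathcal D(\rho):=\int\rho\log\rho+B_n-n\iint\rho(x)\rho(y)\log\frac1{|x-y|}\ \ge0,$$
with equality exactly for the translates and mass-preserving dilates of $\rho_*$.

Let $V(\rho)$ be the variance of $\log\rho$ under $\rho$. Every optimizer has $V=4(b_n+1)$.

### Proof of (a)

Suppose (a) fails for some $b>b_n$. Then there are sequences, whose index we suppress, with $T\to\infty$, $\varepsilon\to0$, $E(u)\le\beta$, $\|u\|_2^2=\beta$ and
$$\mathcal J_{T,b}(u)+\varepsilon\|u\|_4^4\ge\beta S_n.\tag{13}$$

**Step 1: localization.** By (3) and (13), $\int_Ie^\Phi\ge1/C$. By (9), there is $t_0\in I$ with $\Phi(t_0)\ge-C$. Note that $t_0\ge t_T\to\infty$.

Take $\tau=1/t_0$ and the function $U_{t_0}$ from Lemma 6. By (10), $[u,U_{t_0}]_\tau\ge1-C/t_0$, so $[u-U_{t_0}]_\tau^2\le C/t_0$. The scaled Sobolev inequality reads $\|v\|_p^p\le C_p\tau^{-1}[v]_\tau^p$. Young's inequality gives $\|U_{t_0}\|_p^p\le\tau^{-1}t_0^{-p/2}\|K\|_p^p$. Hence
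$$\|u\|_p^p\le C_pt_0^{1-p/2}\qquad(2\le p<\infty).$$
It follows that $\varepsilon\|u\|_4^4=o(1/t_0)$ and, by Chebyshev's inequality, that $t_T/\log t_0\to\infty$.

Define
$$D=\{|u|>T,\ |u^2-t_0|\le\sqrt{t_0}\},\qquad I_0=\{t\in I:|\varphi(t)^2-t_0|\le\sqrt{t_0}\}.$$
Let $t\in I\setminus I_0$. If $|t-t_0|\ge\sqrt{t_0}/4$, then (8) gives $\Phi(t)\le C-\kappa\min\{t_T,\sqrt{t_0}/4\}$. Otherwise (7) forces $\varphi(t)^2<t_0-\sqrt{t_0}$, so $\Phi(t)\le-\frac34\sqrt{t_0}$. With (9) we get $\int_{I\setminus I_0}e^\Phi=o(1/t_0)$.

Put $Z=\int_Dg(u)$. Then (12) and (13) imply
$$\log Z\ge1+A_n+B_n+\frac{b+o(1)}{t_0}.\tag{14}$$

**Step 2: compactness.** On $I_0$ we have $\Phi(t)\le C-\kappa|t-t_0|$. Indeed, (7) gives $t\ge t_0/2$ there. For $t\le2t_0$ use (8), and for $t>2t_0$ use $\Phi(t)\le t_0+\sqrt{t_0}-t$.

Let $\rho=g(u)1_D/Z$. Let $\rho^\#$ be its symmetric decreasing rearrangement, and put $\tilde\rho(x)=e^{-t_0}\rho^\#(e^{-t_0/n}x)$. In the variable $y=e^{-t}$, the density $\rho$ is equimeasurable with a function bounded by
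$$Cy^{-1}\min\{ye^{t_0},(ye^{t_0})^{-1}\}^\kappa .$$
This bound is decreasing in $y$, so it survives rearrangement:
$$\tilde\rho(x)\le C|x|^{-n}\min\{|x|,|x|^{-1}\}^{n\kappa}.\tag{15}$$
The right side has a finite moment of order $\kappa/2$, and its $p$-th power is integrable for all $p$ near $1$.

By Helly's selection theorem and dominated convergence, a subsequence of $\tilde\rho$ converges a.e. to a probability density $\rho_\infty$, with
$$\mathcal D(\tilde\rho)\to\mathcal D(\rho_\infty),\qquad V(\rho)=V(\tilde\rho)\to V(\rho_\infty).$$

**Step 3: entropy.** Put $\Lambda=(\int|u|\rho)^2$, so that $\Lambda/t_0\to1$. On $D$ we have $\log\rho=u^2-\log u^2-\log Z$. The derivative of $y^2-\log y^2$ equals $(2+o(1))\sqrt\Lambda$ uniformly for $y>0$ with $|y^2-t_0|\le\sqrt{t_0}$. Therefore
$$\operatorname{Var}_\rho|u|=\frac{V(\rho_\infty)+o(1)}{4\Lambda}.$$
Taylor's formula gives $\int\rho\log u^2=\log\Lambda+O(\Lambda^{-2})$. Hence
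$$\int\rho\log\rho=\Lambda-\log\Lambda-\log Z+\frac{V(\rho_\infty)+o(1)}{4\Lambda}.\tag{16}$$

By Lemma 5, for a large constant $C_1$ the kernel $k=\max\{K,C_1\}$ is radially nonincreasing and satisfies
$$|K(x)|\le k(x)\le n\log\tfrac1{|x|}+A_n+C|x|^{\kappa/2}.$$
Apply (6) and Cauchy–Schwarz with $h=\rho\operatorname{sgn}u$ and $\tau=1/\Lambda$. Then use Riesz's rearrangement inequality and (15):
$$\begin{aligned}\frac\Lambda{1+1/\Lambda}&\le\iint k\big(\tau^{1/n}(x-y)\big)\rho^\#(x)\rho^\#(y)\\&\le t_0+\log\Lambda+A_n+n\iint\tilde\rho(x)\tilde\rho(y)\log\frac1{|x-y|}+o(1/\Lambda)\\&=\log\Lambda+A_n+B_n+\int\rho\log\rho-\mathcal D(\tilde\rho)+o(1/\Lambda).\end{aligned}$$
The last line uses $\int\tilde\rho\log\tilde\rho=\int\rho\log\rho-t_0$. The left side is $\Lambda-1+1/\Lambda+O(\Lambda^{-2})$. Inserting (16) and (14), we obtain
$$0\le\mathcal D(\tilde\rho)\le\frac{V(\rho_\infty)/4-1-b+o(1)}\Lambda .$$
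Thus $\mathcal D(\rho_\infty)=0$, and so $V(\rho_\infty)/4-1=b_n$. The right side is then eventually negative, a contradiction. ∎

### Proof of (b)

We first note that $\int\rho_*(y)\log|x-y|\,dy=\frac12Y(x)$. Under stereographic projection, $\rho_*$ is the uniform probability measure on $S^n$, and the chordal distance is $2|x-y|e^{-(Y(x)+Y(y))/2}$. So the two sides differ by a constant. Both vanish at $x=0$, by inversion symmetry.

Let $r\downarrow0$ and put
$$\rho_r=r^{-n}\rho_*(\cdot/r),\quad w=K*\rho_r,\quad \zeta=\tfrac n2(Y-\mathbb EY),\quad Q=n\log\tfrac1r+A_n-\tfrac n2\mathbb EY-1 .$$
By (4),
$$w(ry)=Q+1-\zeta(y)+O\big(r^{1/2}(1+|y|)^{1/2}\big).$$
Hence $[w]_1^2=\int w\rho_r=Q+1+O(r^{1/2})$. Since $|1-\hat\rho_r(\xi)|\le C(r|\xi|)^{1/2}$, we also have $\|w\|_2^2=\beta+O(r^{1/2})$. Thus $E(w)=\beta Q+O(r^{1/2})$.

Let $u_r=\sqrt{\beta/E(w)}\,w$. Then
$$E(u_r)=\beta,\qquad\|u_r\|_2^2=\frac\beta Q\big(1+O(r^{1/2})\big),\qquad\|u_r\|_4^4=O(Q^{-2}).\tag{17}$$
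On the ball $\Omega_r=\{ry:|y|\le Q^3\}$ we have $\zeta=O(\log Q)$ and $u_r^2=(Q+1-\zeta)^2/Q+O(r^{1/4})$. In particular $\inf_{\Omega_r}u_r\to\infty$. Uniformly on $\Omega_r$,
$$g(u_r)\Big(1-\frac b{u_r^2}\Big)=\frac{e^{Q+2-2\zeta}}Q\Big(1+\frac{\zeta^2-1-b+o(1)}Q\Big).$$
Now $r^ne^{Q+2-2\zeta}=\beta S_n\rho_*$ by (12), and $\mathbb E\zeta^2=b_n+1$. The $\rho_*$-mass of $\{|y|>Q^3\}$ is $O(Q^{-3})$. So, for every real $b$,
$$\int_{\Omega_r}g(u_r)\Big(1-\frac b{u_r^2}\Big)=S_n\|u_r\|_2^2\Big(1+\frac{b_n-b+o(1)}Q\Big).\tag{18}$$
This proves (b). ∎

## 4. Proof of Theorem 1

Assume (H) and put
$$P_\gamma(u)=2\int F(u)-\gamma\|u\|_2^2,\qquad e(\gamma)=\inf\{E(u):u\ne0,\ P_\gamma(u)\ge0\}.$$

**Lemma 8.** Let $\gamma>0$.

(i) Every solution of (1) satisfies $P_\gamma(u)=0$.

(ii) If $u\in H$ and $f(u)=\gamma u$ a.e., then $u=0$. Thus $P_\gamma'(u)\neq0$ for $u\ne0$.

(iii) Let $u_k\rightharpoonup u$ in $H$ and $v_k=u_k-u$. If $\limsup E(v_k)<\beta$, or if $f$ is bounded, then $P_\gamma(u_k)=P_\gamma(u)+P_\gamma(v_k)+o(1)$.

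*Proof.* (i) Let $X_R(x)=x\chi(x/R)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Consider the quadratic form $\mathcal B_R(v)=\int Lv\;X_R\cdot\nabla v$. Its symmetrized Fourier kernel is a constant multiple of $\hat X_R(-\xi-\eta)\cdot(|\xi|^n\eta+|\eta|^n\xi)$. We have
$$\big||\xi|^n\eta+|\eta|^n\xi\big|\le C|\xi+\eta|(|\xi|^n+|\eta|^n),$$
and $\int|\xi||\hat X_R(\xi)|d\xi$ does not depend on $R$. So the forms $\mathcal B_R$ are uniformly bounded on $H^n$.

For Schwartz $v$, $\mathcal B_R(v)\to\int Lv\;x\cdot\nabla v$ as $R\to\infty$, and this vanishes by dilation invariance of $E$. By density, $\mathcal B_R(u)\to0$. On the other hand, the equation gives
$$\mathcal B_R(u)=-\int\big(F(u)-\tfrac\gamma2u^2\big)\operatorname{div}X_R\to-\tfrac n2P_\gamma(u).$$

(ii) Since $f(t)=o(t)$, there is $a>0$ such that $|u|\ge a$ a.e. on $G=\{u\ne0\}$. Since $u\in H^{1/2}$,
$$\omega(h):=\|1_G(\cdot+h)-1_G\|_1\le a^{-2}\|u(\cdot+h)-u\|_2^2=o(|h|)\qquad(h\to0).$$
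Then $\omega(h)\le k\,\omega(h/k)\to0$ for every $h$. So $1_G$ is translation invariant. As $|G|<\infty$, we get $|G|=0$.

(iii) With $w_k=|u|+|v_k|$,
$$|F(u_k)-F(v_k)|\le C|u|\big(w_k+e^{\alpha w_k^2}-1\big),$$
and the exponential term can be omitted if $f$ is bounded. Otherwise choose $\alpha,p>1$ close to $1$. By (11), convexity and $w_k^2\le(1+\eta)v_k^2+C_\eta u^2$, the functions $e^{\alpha w_k^2}-1$ are bounded in $L^p$.

Since $u\in L^2\cap L^{p'}$, the differences $F(u_k)-F(v_k)$ are uniformly integrable and tight. They converge locally in measure to $F(u)$, so Vitali's theorem applies. The $L^2$ term splits by weak convergence. ∎

**Lemma 9.** If $e(\gamma)<\beta$, or if $f$ is bounded and $e(\gamma)<\infty$, then $e(\gamma)$ is attained. Whenever $e(\gamma)$ is attained, each minimizer has a dilate that is a ground state.

*Proof.* Take a minimizing sequence with $\|u_k\|_2=1$, so that $\int F(u_k)\ge\gamma/2$. If $e(\gamma)<\beta$, use
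$$|F(t)|\le\tfrac\gamma4t^2+C|t|(e^{\alpha t^2}-1)$$
with $\alpha$ near $1$, together with (11), Hölder's inequality and interpolation. If $f$ is bounded, use $|F(t)|\le\frac\gamma4t^2+Ct^4$. In both cases $\|u_k\|_4\not\to0$, so we may assume $u_k\rightharpoonup u\ne0$.

Then $E(u_k-u)\to e(\gamma)-E(u)<e(\gamma)$. If $P_\gamma(u)<0$, Lemma 8(iii) gives $P_\gamma(u_k-u)>0$ for large $k$, contradicting the definition of $e(\gamma)$. So $u$ is a minimizer.

Any minimizer $u$ has $P_\gamma(u)=0$, since otherwise $su$ would be better for some $s<1$. By Lemma 8(ii), $Lu=\theta(f(u)-\gamma u)$ for some multiplier $\theta$, and $\theta\ne0$ because $Lu\ne0$. If $\theta<0$, a small variation increasing $P_\gamma$ would decrease $E$. So $\theta>0$, and $u(\theta^{-1/n}\cdot)$ solves (1). By Lemma 8(i), every nontrivial solution has action $E/2\ge e(\gamma)/2$. ∎

*Proof of Theorem 1.* The formula for the action and part (b) follow from Lemma 8(i).

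If $\gamma<\gamma^*$, some $u$ has $E(u)\le\beta$ and $P_\gamma(u)>0$. Replacing $u$ by $su$ with $s<1$ close to $1$ shows that $e(\gamma)<\beta$. Lemma 9 gives (a).

For (c), note that $P_{\gamma^*}\le0$ on $\{E\le\beta\}$. A nonzero $u$ with $E(u)<\beta$ and $P_{\gamma^*}(u)=0$ would be a local maximum of $P_{\gamma^*}$, contrary to Lemma 8(ii). So $e(\gamma^*)\ge\beta$. Every maximizer of (2) therefore has $E=\beta$ and attains $e(\gamma^*)$, so it has a dilate that is a ground state. Conversely, a solution with $E=\beta$ attains (2), by Lemma 8(i). ∎

## 5. Solutions with vanishing mass

Above $\gamma^*$ all nontrivial solutions have $E>\beta$, so Theorem 4 does not apply to them directly. The next proposition uses the equation to bound the excess energy.

**Proposition 10.** Let $n\ge2$ and assume (H), (L) and (R). Let $u_k$ be nontrivial solutions of (1) with $\gamma_k\to\gamma\in(0,\infty)$, $\limsup E(u_k)\le\beta$ and $\|u_k\|_2\to0$. Then $\gamma\le\gamma_\infty$.

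*Proof.* For large $|t|$ we have $f/F=2t-2/t+q'/q$. Hence $tf(t)>0$ for large $|t|$, $tf(t)\ge-Ct^2$ for all $t$, and
$$|f(t)|\le\frac{Ce^{t^2}}{|t|}\quad(|t|\ge1),\qquad \frac{2F(t)}{f(t)}\le\frac1t\Big(1+\frac{1+d/2+o(1)}{t^2}\Big)\quad(t\to+\infty).\tag{19}$$

Drop the index and dilate so that $Lu+u=\lambda f(u)$, with $\lambda\to1/\gamma$. Put $M=\|u\|_2^2$ and $N=[u]_1^2$. Then $M\to0$, $\limsup N\le1$, and
$$u=\frac\lambda\beta K*f(u),\qquad\beta N=\lambda\int f(u)u,\qquad M=2\lambda\int F(u).\tag{20}$$
In particular $\int|f(u)u|\le C$.

We claim that $c=\|u\|_\infty\to\infty$. If $c$ were bounded along a subsequence, (20) would give $E(u)\le CM\to0$. Then (3) and (20) would give $M\le\frac12M+CE(u)M$, which is impossible.

The hypotheses are invariant under $f(t)\mapsto-f(-t)$. So, after translating and passing to a subsequence, we may assume $u(0)=c$.

**Step 1: the profile.** Let $h$ be the uniform probability density on the ball centred at $0$ of volume $e^{-c^2}$, and let $r$ be its radius. We have
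$$\|Lu\|_2^2\le C\|f(u)\|_2^2\le Ce^{c^2}\int|f(u)u|\le Ce^{c^2}.$$
Splitting frequencies at $|\xi|=1/r$, we get
$$\Big|c-\int uh\Big|\le C\int\min\{1,r|\xi|\}|\hat u|\,d\xi\le C\sqrt{E(u)}+Cr^{n/2}\|Lu\|_2\le C.$$
Let $U=c^{-1}K*h$. By (4) and (6), $[U]_1^2\le1+C/c^2$ and $[u,U]_1\to1$. Hence $N\to1$, and $z=u-U\to0$ in $H$. By (11), $\int(e^{pz^2}-1)\to0$ for each fixed $p$. Moreover, by (4),
$$-C\le cU(x)\le n\log^+\tfrac1{|x|}+C.\tag{21}$$

**Step 2: estimates away from the peak.** Put
$$D_0=\{|x|<c^{-10},\ u>c/2\},\qquad\Omega=\{|u|>1\}\setminus D_0 .$$
At points of $\Omega$ where $u<-1$ or $|x|\ge c^{-10}$, (21) gives $|u|\le2|z|$. At the other points of $\Omega$ we have $1<u\le c/2$, so
$$u^2=uU+uz\le\tfrac n2\log\tfrac1{|x|}+C+\tfrac14u^2+z^2 .$$
There $e^{5u^2/4}\le C|x|^{-5n/6}e^{5z^2/3}$. Hölder's inequality with exponents $7/6$ and $7$ now gives $\int_\Omega e^{5u^2/4}\le C$. Therefore
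$$\int_\Omega e^{u^2}\le C|\{|u|>1\}|^{1/5}.\tag{22}$$

Let $\mu=\int_{\{|u|>1\}}|f(u)|$. Then $\mu\le C/c+C\int_\Omega e^{u^2}\to0$. By (20),
$$\|u\|_p\le C_p\big(\mu+\|f(u)1_{\{|u|\le1\}}\|_2\big)\qquad(2\le p<\infty).$$
The last norm is at most $\eta\|u\|_2+C_\eta\|u\|_4^2$ for every $\eta>0$, and $\|u\|_4\to0$. Adding the cases $p=2,4$ and absorbing gives $\|u\|_2+\|u\|_4\le C\mu$. Hence $\|u\|_p\le C_p\mu$ for all $p\in[2,\infty)$.

Taking $p=50$ in Chebyshev's inequality, (22) gives $\int_\Omega e^{u^2}\le C\mu^{10}$. It follows that $\mu\le C/c$, and so
$$\|u\|_p\le\frac{C_p}c,\qquad\int_\Omega e^{u^2}=O(c^{-10}),\qquad\int_{\{|u|\le1\}}\big(|F(u)|+|f(u)u|\big)=o(c^{-2}).\tag{23}$$

By (4) and (5), $|K-K*h|(x)\le C+n\log^+(r/|x|)$. Also $\|K-K*h\|_2\le C$. Using (19), we sharpen Step 1 to
$$c-\int uh=\frac\lambda\beta\int(K-K*h)f(u)\le C\big(\mu+r^n\|f(u)\|_\infty+\|u\|_2\big)\le\frac Cc.\tag{24}$$

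**Step 3: the range of heights.** Let $\epsilon=(N-1)_+$, so that $\epsilon\to0$. Put
$$W=400(\epsilon c^2+\log c),\qquad D=D_0\cap\{u^2\ge c^2-2W\}.$$
By (24), $\bar\varphi(c^2)\ge c-C/c$. Apply Lemma 6 with $\tau=1$ at the scales $t$ and $c^2$. For $0\le t\le c^2-W$ it gives
$$\frac{\varphi(t)}{\sqrt{t+C_0}}\le1+\epsilon+\frac C{c^2}-\frac{c^2-t}{5c^2}\le1-\frac{c^2-t}{10c^2}.$$
Suppose that $t\le c^2-W$ and $\varphi(t)>c/2$. Then $t\geq0$ by Chebyshev's inequality, and the last display forces $t+C_0\ge c^2/4$. Hence $\varphi(t)^2-t\le C_0-(c^2-t)/40$. These $t$ contribute $O(e^{-W/40})$ to $\int e^{\varphi^2-t}dt$.

The values $t>c^2-W$ with $\varphi(t)^2<c^2-2W$ contribute at most $e^{-W}$. Together with (23), this gives
$$\int_{\{|u|>1\}\setminus D}e^{u^2}=O(c^{-10}).\tag{25}$$

Let $m=\lambda\int_Df(u)$, and let $\langle\cdot\rangle$ denote the mean for the probability density $\lambda f(u)1_D/m$. By (20), (23) and (25),
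$$\beta N=m\langle u\rangle+o(c^{-2}),\qquad M=2\lambda\int_DF(u)+o(c^{-2}).\tag{26}$$
Since $W=o(c^2)$, we get $m=(\beta+o(1))/c$.

**Step 4: a local Pohozaev identity.** Let $\chi$ be continuous, with $0\le\chi\le1$, $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. Put $F_1(t)=\lambda\int_0^t\chi f$ and $\sigma=F_1'(u)$. The function $\sigma$ is continuous and has compact support. Write
$$u=\beta^{-1}K*\sigma+w,\qquad (L+1)w=\lambda(1-\chi(u))f(u).$$
The right side of the second equation is bounded in $L^3$. By Mikhlin's theorem, $w$ is bounded in $W^{n,3}$. Since $n\ge2$, this gives $\|\nabla w\|_\infty\le C$.

Choose a smooth compactly supported field $X$ with $X(x)=x$ for $|x|\le c^{-10}$, $|X|\le2c^{-10}$ and $|\nabla X|\le C$. Integrating by parts and using that $\nabla K$ is odd,
$$-\int F_1(u)\operatorname{div}X=\int\sigma X\cdot\nabla u=\frac1{2\beta}\iint\sigma(x)\sigma(y)\,\big(X(x)-X(y)\big)\cdot\nabla K(x-y)+O(c^{-10}).$$
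By (5), the kernel in the double integral is bounded, and it equals $-n+O(c^{-5})$ on $D\times D$. By (25), $\sigma$ and $F_1(u)$ have $L^1$ norm $O(c^{-10})$ outside $D$. On $D$, the difference $F_1(u)-\lambda F(u)$ is bounded, and $|D|=O(c^{-10})$. We conclude that
$$2\lambda\int_DF(u)=\frac{m^2}\beta+O(c^{-7}).$$
Consequently
$$M=\frac{\beta+o(1)}{c^2},\qquad\frac m\beta=\Big\langle\frac{2F(u)}{f(u)}\Big\rangle+O(c^{-6}).\tag{27}$$

**Step 5: the excess energy.** By (19), (26) and (27),
$$N\le\langle u\rangle\langle u^{-1}\rangle\Big(1+\frac{1+d/2+o(1)}{c^2}\Big).$$
The quantity $\langle u\rangle\langle u^{-1}\rangle-1$ is the double mean of $\frac{(u(x)-u(y))^2}{2u(x)u(y)}$. It is therefore at most $CW^2/c^4\le C\epsilon^2+o(c^{-2})$. Hence
$$\epsilon\le C\epsilon^2+\frac{1+d/2+o(1)}{c^2}.$$
Since $\epsilon\to0$, we get $\epsilon\le(1+d/2+o(1))/c^2$. By (27),
$$\frac{E(u)}\beta=N-\frac M\beta\le1+\frac{d/2+o(1)}{c^2}.$$

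Let $v=u/\sqrt{\max\{1,E(u)/\beta\}}$. Then $E(v)\le\beta$, $0\le u^2-v^2\le d/2+o(1)$ and $\inf_Dv\to\infty$. By (26), (27), (L) and Theorem 4(a),
$$(1+o(1))M=2\lambda\int_DF(u)\le2\lambda\big(\ell e^{d/2}+o(1)\big)\int_Dg(v)\le2\lambda\big(\ell e^{d/2}S_n+o(1)\big)M .$$
Thus $\gamma\le2\ell e^{d/2}S_n$. This equals $\gamma_\infty$, because $\ell=0$ or $d=0$. ∎

## 6. Proof of Theorem 2

### Part (a)

Fix $b>b_n$ and $\eta>0$. By (H) and (L), for $T$ large,
$$F(t)\le\eta t^2+Ct^4+(\ell+\eta)\,g(t)(1-b/t^2)1_{\{|t|>T\}}.$$
Theorem 4(a) remains true when $T$ is increased. After renaming $\eta$, it gives
$$2\int F(u)\le(\gamma_\infty+\eta)\|u\|_2^2+C_\eta\|u\|_4^4\qquad\text{for }E(u)\le\beta.\tag{28}$$
With (3), this shows that $\gamma^*<\infty$.

Suppose $\ell>0$. Then $F(t)\ge-\eta t^2-C_\eta t^4$ for every $\eta>0$. Testing (2) with $u_r$ and using (17) and (18) gives $\gamma^*\ge\gamma_\infty$. Under the additional hypotheses, with $b<b_n$, (18) gives $2\int F(u_r)>\gamma_\infty\|u_r\|_2^2$ for small $r$.

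Suppose $\ell=0$. Then $\gamma^*\ge0=\gamma_\infty$. If $0\le F\not\equiv0$, then $\gamma^*>0$, because the continuous functions $\pm u_r$ take any prescribed nonzero value when $r$ is small.

### Part (b)

**Lemma 11.** Assume (H) and $0<\gamma^*<\infty$. Suppose that
$$\|u_k\|_2=1,\qquad\limsup E(u_k)\le\beta,\qquad P_{\gamma^*}(u_k)\to0,\qquad\liminf\|u_k\|_4>0 .$$
Then, after translations, a subsequence converges in $H$ to a maximizer of (2). If each $u_k$ is a dilate of a solution of (1) with $\gamma_k\to\gamma^*$, the convergence is also uniform.

*Proof.* We may assume $u_k\rightharpoonup u\ne0$. Then $v_k=u_k-u$ satisfies $\limsup E(v_k)\le\beta-E(u)<\beta$. By Lemma 8(iii), $P_{\gamma^*}(u)+P_{\gamma^*}(v_k)\to0$, and both terms are nonpositive for large $k$. So $u$ is a maximizer and $P_{\gamma^*}(v_k)\to0$.

Maximizers have $E=\beta$, so $E(v_k)\to0$, and $\|v_k\|_4\to0$ by (3). From $2|F(t)|\le\frac12\gamma^*t^2+Ct^2(e^{2t^2}-1)$ and (11) we get
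$$P_{\gamma^*}(v_k)\le-\tfrac12\gamma^*\|v_k\|_2^2+o(1).$$
Hence $v_k\to0$ in $H$.

Suppose now that $\theta_kLu_k=f(u_k)-\gamma_ku_k$. The right side converges in $L^2$, and its limit is nonzero by Lemma 8(ii). Testing with $u_k$ shows that $\theta_k$ converges, and the limit equation shows that its limit is nonzero. So $u_k\to u$ in $H^n\subset L^\infty$. ∎

If $\gamma^*>\gamma_\infty$, then (28) shows that a maximizing sequence for (2) with $\|u_k\|_2=1$ has $\liminf\|u_k\|_4>0$. Lemma 11 and Theorem 1(c) prove (b).

### Part (c)

By Theorem 1 and part (b), ground states exist for $0<\gamma\le\gamma^*$. Suppose that (1) has no ground state for a sequence $\gamma_k\downarrow\gamma^*$.

**Step 1: solutions exist.** Every maximizer of (2) is a dilate of a solution. By (28) and Lemma 11, all maximizers therefore satisfy a common bound $\|u\|_\infty\le R_0$.

Choose $R>R_0$ such that $tf(t)>0$ for $|t|\ge R$. Let $\tilde f=\chi f$, where $\chi\in C_c(\mathbb R)$, $0\le\chi\le1$ and $\chi=1$ on $[-R,R]$. We mark the objects associated with $\tilde f$ by a tilde. The function $\tilde f$ is bounded, and $\tilde F\le F$ with equality on $[-R,R]$. So $\tilde F$ and $F$ have the same Adams ratio and the same maximizers.

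By Lemma 8(ii), arbitrarily close to a maximizer there are functions with $\tilde P_{\gamma^*}>0$. Hence $\limsup\tilde e(\gamma_k)\le\beta$. By Lemma 9, $\tilde e(\gamma_k)$ has a minimizer $u_k$ with $\|u_k\|_2=1$, and $u_k$ is a dilate of a solution of the truncated equation.

We have $\tilde P_{\gamma^*}(u_k)=\gamma_k-\gamma^*\to0$. The bound $|\tilde F(t)|\le\frac14\gamma^*t^2+Ct^4$ gives $\liminf\|u_k\|_4>0$. Lemma 11, applied to $\tilde f$, shows that $\|u_k\|_\infty<R$ along a subsequence. Along this subsequence the original equation (1), with $\gamma=\gamma_k$, has nontrivial solutions with $\limsup E\le\beta$.

**Step 2: minimizing sequences of solutions lose their mass.** Fix one of these values $\gamma=\gamma_k$. Let $w_j$ be nontrivial solutions whose energies tend to the infimum over all nontrivial solutions. We claim that $\|w_j\|_2\to0$.

Otherwise $\theta_j=\|w_j\|_2^{-2}\to\theta\in[0,\infty)$ along a subsequence. The dilates $v_j$ of $w_j$ with $\|v_j\|_2=1$ satisfy
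$$\theta_jLv_j+\gamma v_j=f(v_j),\qquad2\int F(v_j)=\gamma .$$
Testing with $v_j$ and using $tf(t)\ge-Ct^2$ gives $\int|f(v_j)v_j|\le C$. By (R), for every $\eta>0$,
$$|F(t)|\le\eta\big(t^2+|tf(t)|\big)+C_\eta t^4 .$$
So $\|v_j\|_4\not\to0$, and after translations we may assume $v_j\rightharpoonup v\ne0$.

The bound on $\int|f(v_j)v_j|$ and Vitali's theorem give $f(v_j)\to f(v)$ in $L^1_{\rm loc}$. Thus $\theta Lv+\gamma v=f(v)$, and $\theta>0$ by Lemma 8(ii). A dilate of $v$ then solves (1), with energy at most $\lim E(w_j)$. It is a ground state, contrary to our assumption. This proves the claim.

**Step 3: conclusion.** By Steps 1 and 2, we can choose nontrivial solutions at $\gamma_k$ with $\limsup E\le\beta$ and with $L^2$ norm tending to $0$. Proposition 10 gives $\gamma^*\le\gamma_\infty$, a contradiction. This proves (c).

### Part (d)

Let $b>b_n$, take $T$ and $\varepsilon$ from Theorem 4(a), and put $\vartheta(s)=e^s(s^{-1}-bs^{-2})$. Increase $T$ so that $\vartheta$ and its first three derivatives are positive on $[T^2,\infty)$. Define
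$$\Theta(s)=\frac12\int_{T^2}^\infty(s-y)_+^2\,\vartheta'''(y)\,dy,\qquad F(t)=\varepsilon t^4+\Theta(t^2).$$
On $[T^2,\infty)$, the difference $\vartheta-\Theta$ is the quadratic Taylor polynomial of $\vartheta$ at $T^2$, which is positive. So $q$ has the stated expansion, and Theorem 4(a) gives
$$2\int F(u)<2S_n\|u\|_2^2\qquad\text{whenever }0<E(u)\le\beta .$$
By part (a), $\gamma^*\ge2S_n$. Hence $\gamma^*=2S_n$, and the supremum is not attained.

Finally, $\Theta\in C^2$, and $\Theta'$ is convex and nondecreasing with $\Theta'(0)=0$. So $f(t)/t=4\varepsilon t^2+2\Theta'(t^2)$ increases in $|t|$. Convexity also gives $s\Theta'(s)\ge2\Theta(s)$, and hence $tf\ge4F$. ∎
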